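# Two-body strong decays of the $P_{cs}(4338)$ to $\eta_c\Lambda$ and $J/\psi\Lambda$ via connected QCD sum rules without subtraction constants

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the hidden-charm decays of the $P_{cs}(4338)$ as a compact $[us][dc]\bar c-[ds][uc]\bar c$ pentaquark with $J^P=\frac12^-$. We first prove that the existing sum rules for this state, which contain eight fitted constants, give flat Borel platforms for arbitrary couplings. We then construct sum rules from the color-connected diagrams, which need no subtraction constant, and calculate them in closed form at leading order in the heavy-quark expansion, including the $\mathcal O(\alpha_s)$ gluon exchange. We obtain $\Gamma(\eta_c\Lambda)=19^{+13}_{-10}\,I^2$ MeV and $\Gamma(J/\psi\Lambda)=5.0^{+3.4}_{-2.5}\,I^2$ MeV. Here $I\le1$ is the overlap of the initial and final $c\bar c$ wave functions, and $I=1$ at leading order. Normalizing instead to the published pole residue gives $2.2$ MeV and $0.67$ MeV. The ratio $\Gamma(\eta_c\Lambda)/\Gamma(J/\psi\Lambda)$ is $3.9$ ($3.2$), against $0.18$–$0.56$ in earlier sum-rule and Born–Oppenheimer studies.

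## 1 Introduction

The LHCb collaboration found the $P_{cs}(4338)$ in the $J/\psi\Lambda$ spectrum, with mass $4338.2\pm0.7\pm0.4$ MeV, width $7.0\pm1.2\pm1.3$ MeV and favored $J^P=\frac12^-$ [1]. Both molecular and compact models reproduce the mass. Decay observables are needed to separate them, in particular
$$R=\Gamma(\eta_c\Lambda)/\Gamma(J/\psi\Lambda).$$

In Refs. [2,3], three-point sum rules with molecular currents gave $R=0.18$ and $0.44$. In Ref. [4], Alasiri, Braaten and Bruschini obtained $R=0.43$ in the Born–Oppenheimer approximation with conserved heavy-quark spin. In Ref. [5], the molecular decays were calculated with a cutoff calibrated on the $P_c(4312)$.

In Ref. [6], Wang, Zhu and Liu used a diquark-diquark-antiquark current. They found $2.49$, $3.25$ and $4.74$ MeV for the $\eta_c\Lambda$, $\bar D_s\Lambda_c$ and $J/\psi\Lambda$ widths, and $R=0.53$ ($0.56$ with adjusted inputs). Their QCD side has no spectral density in the pentaquark channel, and fitted subtraction terms carry 74–94% of each sum rule.

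In Ref. [7], Lucha and Melikhov argued that disconnected diagrams say nothing about multiquark decays, so that the connected $\mathcal O(\alpha_s)$ diagrams must be calculated. For the light $\Theta^+$, color-connected and $\alpha_s\langle\bar qq\rangle$ terms were studied in Ref. [8]. We know of no calculation of the connected $\mathcal O(\alpha_s)$ terms for a hidden-charm pentaquark.

In Ref. [9], Brambilla, Mohapatra and Vairo described the non-strange $P_c$ states as a color-octet $c\bar c$ pair bound to an adjoint baryon, and estimated semi-inclusive widths to charmonia. We borrow this picture, together with the chromomagnetic spin-flip mechanism used for hybrids in Ref. [10]. Inserting the chromomagnetic operator in a sum rule follows the heavy-meson calculations of Ref. [11]. Our contribution is the exclusive transition matrix element to the $\Lambda$, and the resulting widths.

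Sect. 2 derives the sum rules, Sect. 3 gives the numbers and their limitations, and Sect. 4 concludes. The integrals are collected in the Appendix.

## 2 The hadronic coupling constants of the $P_{cs}(4338)$

We begin by showing that new sum rules are necessary. After the common exponential is divided out, each of the four sum rules of Ref. [6] reads
$$\lambda\,G(z)K(z)+A+Bz=\Pi_{QCD}(z),\qquad K(z)=\frac{1-e^{-\Delta/z}}{\Delta}.\tag{1}$$
Here $z=T^2$ is the Borel parameter, $\lambda$ is a known constant, and $A,B$ are fitted to make the coupling $G$ flat in a window $[z_-,z_+]$ of width $1\,{\rm GeV}^2$. In ${\rm GeV}^2$, $(\Delta,z_-)=(9.84,8.9)$, $(4.15,4.6)$ and $(9.16,9.0)$ for $\eta_c\Lambda$, $\bar D_s\Lambda_c$ and $J/\psi\Lambda$.

Let $L(z)$ be the tangent to $K$ at the center of the window. For any real $\delta$, Eq. (1) is invariant under
$$G\to G+\delta\,L/K,\qquad A+Bz\to A+Bz-\lambda\,\delta\,L.\tag{2}$$
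Since $\Delta<2z$ and $K\ge e^{-\Delta/z}/z$, we have
$$0<K''=e^{-\Delta/z}(2z-\Delta)/z^4\le2K/z^2.$$
As $K$ decreases and $zK$ increases, two values of $K$ in the window differ by a factor of at most $z_+/z_-$. Taylor's theorem then gives
$$|L/K-1|\le\frac{(z_+-z_-)^2z_+}{4z_-^3}.\tag{3}$$
This is below 0.4% in the charmonium windows and below 1.5% in the $\bar D_s\Lambda_c$ window.

Thus any constant can be added to any coupling, whatever the QCD side is. For example, $|G_{P\eta_c\Lambda}|$ can be moved from 0.30 to 3.0 with an added ripple below 0.4%, which multiplies the width by 100. Flatness does not determine the couplings.

We keep the current of Ref. [6],
$$J_P=\frac{\varepsilon^{ila}\varepsilon^{ijk}\varepsilon^{lmn}}{\sqrt2}\left[u_j^TC\gamma_\alpha s_k\,d_m^TC\gamma^\alpha c_n-(u\leftrightarrow d)\right]C\bar c_a^T,$$
and define, for a color matrix $M$,
$$\Psi[M]=\frac{\varepsilon^{ijk}}{\sqrt2}\left[u_j^TC\gamma_\alpha s_k\,\gamma^\alpha\gamma_5(Md)_i-(u\leftrightarrow d)\right].$$
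Then $J_\Lambda=\Psi[1]$ is the $\Lambda$ current, and we write $\Psi^A=\Psi[t^A]$. Using $d^TC\gamma^\alpha c=c^TC\gamma_5\gamma^\alpha\gamma_5d$ and
$$\varepsilon^{ila}\varepsilon^{lmn}=\delta_{am}\delta_{in}-\delta_{an}\delta_{im}=2t^A_{an}t^A_{im}-\tfrac23\delta_{an}\delta_{im},$$
we find the exact identity
$$J_P=\left[c_n^TC\gamma_5\left(2t^A_{an}\Psi^A-\tfrac23\delta_{an}J_\Lambda\right)\right]C\bar c_a^T.\tag{4}$$

The color-singlet term cannot exchange a single gluon with the light quarks. At our order it creates a free charmonium-baryon pair and has no pentaquark pole.

In the heavy-quark limit, the octet term creates an S-wave octet pair and an adjoint baryon $\ell$ with $j^P=\frac12^+$. The spins of $c$ and $\ell$ are coupled to zero, so the $c\bar c$ spin is 0 with probability $\frac14$ and 1 with probability $\frac34$. We identify this state with the compact $P_{cs}(4338)$.

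For a small pair with separation $\mathbf R$, the octet-singlet transition is generated by
$$H=-g_s\left[\mathbf R\cdot\mathbf E^A+\frac{(\boldsymbol\sigma_c-\boldsymbol\sigma_{\bar c})\cdot\mathbf B^A}{2m_c}\right]T_c^A.\tag{5}$$
The electric term is odd in $\mathbf R$ and cannot connect two S waves. The one-gluon amplitude is therefore magnetic. For a $\Lambda$ of momentum $q$, normalized to unit density, we define the S-wave matrix element by
$$\langle\ell^B|g_sB_k^A(0)|\Lambda(q)\rangle=\delta^{AB}h(q)\,\sigma_k.\tag{6}$$

The amplitude contains three further factors.

- **Color.** Since $\langle1|T_c^A|8,B\rangle=\delta^{AB}/\sqrt6$, the color factor is $8/(\sqrt8\sqrt6)=2/\sqrt3$.
- **Spin.** The operator $(\boldsymbol\sigma_c-\boldsymbol\sigma_{\bar c})\cdot\boldsymbol\sigma_\ell$ is off-diagonal in the $c\bar c$ spin, and its square is 12 for $J=\frac12$. The squared factors are $12\cdot\frac34=9$ for the $\eta_c$ and $12\cdot\frac14=3$ for the $J/\psi$.
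- **Space.** The overlap $I$ of the normalized pair wave functions obeys $I\le1$. At leading order in $\alpha_s$, singlet and octet pairs propagate identically and $I=1$.

The golden rule gives
$$\Gamma(\eta_c\Lambda)=3\,\Phi\,\frac{h^2I^2}{m_c^2},\qquad\Gamma(J/\psi\Lambda)=\Phi\,\frac{h^2I^2}{m_c^2},\qquad\Phi=\frac{qE_ME_\Lambda}{\pi m_P},\tag{7}$$
where $M$ is the charmonium and $q$ is the decay momentum of each channel.

To calculate $h$, we work in Euclidean space with Hermitian $\gamma_\mu$, and write $\hat r=\gamma_\mu r_\mu$. We set
$$x=(t_1,\mathbf 0),\qquad b=-y=(t,\boldsymbol\rho),\qquad r=x-y=(\tau,\boldsymbol\rho),\qquad\tau=t_1+t.$$
We project both Dirac indices with $(1+\gamma_0)/2$ and leave the time-like Wilson lines implicit. The three correlation functions are
$$
\begin{aligned}
\int d^3\rho\,\frac{\sin q\rho}{q\rho}\langle\Psi^A(x)\,g_sB_k^A(0)\,\bar J_\Lambda(y)\rangle&=8\sqrt Z\,\lambda_\ell\lambda_\Lambda h\,\sigma_k\,e^{-E_\ell t_1-E_\Lambda t}+\cdots,\\
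\int d^3\rho\,\langle J_\Lambda(x)\bar J_\Lambda(y)\rangle&=\lambda_\Lambda^2e^{-m_\Lambda\tau}+\cdots,\\
\langle\Psi^A(x)\bar\Psi^A(y)\rangle_{\rho=0}&=8\lambda_\ell^2e^{-E_\ell\tau}+\cdots,
\end{aligned}\tag{8}
$$
with $Z=(E_\Lambda+m_\Lambda)/2E_\Lambda$. The first has no disconnected diagram, and the initial and final states propagate over independent times. This is why no subtraction constant is needed.

On the QCD side, we take the flavor $SU(3)$ limit and vacuum saturation. We keep $1$, $\langle\bar qq\rangle$, $\langle GG\rangle$, $\langle\bar qGq\rangle$, $\langle\bar qq\rangle^2$ and $\langle\bar qq\rangle\langle\bar qGq\rangle$, each at its lowest order in $\alpha_s$ and in loops. The two-point functions also include the tree-level $\langle\bar qq\rangle^3$ term. Our notation is
$$a_s=\frac{\alpha_s}\pi,\quad\kappa=-\frac{\langle\bar qq\rangle}{12},\quad\mathcal G=\left\langle\frac{\alpha_sGG}\pi\right\rangle,\quad m_0^2=\frac{\langle\bar qg_s\sigma Gq\rangle}{\langle\bar qq\rangle},\quad S=\frac{\hat r}{2\pi^2r^4},\quad s=\frac1{2\pi^2r^3}.$$

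We write $\langle q(x)g_sB_k^A(0)\bar q(y)\rangle=t^A(V_e+V_o)$, where $e$ and $o$ denote the chirality-conserving and chirality-flipping parts. With the spin matrix $\Sigma=\Sigma_k$ and $\Sigma'=\hat b\Sigma\hat b/b^2$, the Appendix gives
$$
\begin{aligned}
V_e&=\frac{a_sr^2}{2t_1^2b^2}(\Sigma S+S\Sigma')+\frac{\pi^2\mathcal Gr^2}{192}\{S,\Sigma\},\\
V_o&=\kappa\left[\frac{a_s\Sigma}{t_1^2}+\frac{a_s(\Sigma+\Sigma')}{2b^2}+\frac{m_0^2}{16}\Sigma\right].
\end{aligned}\tag{9}
$$

For the contractions, let $O_s=\varepsilon^{abc}[(u_{aL}^TCd_{bL})s_{cR}-(L\leftrightarrow R)]$, and define $O_u$, $O_d$ cyclically. The Fierz identity gives
$$\Psi[M]\propto M_dO_u+M_uO_d-(M_u+M_d)O_s,$$
where $M_f$ acts on the quark $f$. Since $T_u+T_d+T_s=0$ on $\varepsilon^{abc}$,
$$J_\Lambda\propto\sum_fc_fO_f,\qquad\Psi^A\propto\sum_fT^A_{f'}O_f.\tag{10}$$
Here $(c_u,c_d,c_s)=(1,1,-2)$, and the prime interchanges $u$ and $d$.

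In $\langle O_f\bar O_g\rangle$, the case $f=g$ gives a diquark trace times one open line, with weight $\sum c_f^2=6$. The case $f\ne g$ gives a chain of three lines, with weight $\sum_{f\neq g}c_fc_g=-6$. In the standard normalization of the Ioffe correlator [12], multiplied by $3/4$ for our $J_\Lambda$,
$$\langle J_\Lambda\bar J_\Lambda\rangle=72\left[{\rm tr}(S_e\bar S_e)S_e+S_e\bar S_oS_e+S_o\bar S_eS_o+{\rm tr}(S_o\bar S_o)S_o\right].\tag{11}$$
At lowest order $S_e=S$ and $S_o=\kappa$. The trace runs over one chirality, and the bar reverses the order of the $\gamma$ matrices.

Now we attach the gluon, using $T_f\cdot T_g=\frac43$ for $f=g$ and $-\frac23$ otherwise. Then $\sum_fc_fT_{f'}\cdot T_f=-4$, and the weights relative to Eq. (11) follow.

- The open line has weight $-4/6=-\frac23$.
- Either end of the chain has weight $4/(-6)=-\frac23$, because $\sum_{g\ne f}c_g=-c_f$ and $\sum_{f\ne g}T_{f'}=-T_{g'}$.
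- The middle line has weight $+\frac43$, by color conservation.

A gluon inside the trace gives zero, since $V_eS$ is a combination of the traceless matrices $\sigma_{\mu\nu}$. Hence
$$
\begin{aligned}
\langle\Psi^Ag_sB_k^A\bar J_\Lambda\rangle&=-48\,\mathcal T,\\
\mathcal T&=2s^2V_e+\kappa\{V_e+V_o,S\}-2S\bar V_oS-2\kappa^2\bar V_e.
\end{aligned}\tag{12}
$$

We use local duality [13], which equates each pole residue in Eq. (8) to the QCD spectral density integrated up to a threshold. For the two-point functions the threshold is $\omega_0$. For the double spectral density we use a square whose side is the mean threshold of the two channels,
$$\omega=\tfrac12\left(\omega_0+\sqrt{\omega_0^2+q^2}\right).$$
The three residues are $-48\mathcal M_B$, $72\mathcal M_\Lambda$ and $48\mathcal M_8$, and we obtain the sum rule
$$\boxed{h^2(q)=\frac{\mathcal M_B^2}{12\,Z\,\mathcal M_\Lambda\mathcal M_8}}\tag{13}$$
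With $v=q/\omega$,
$$
\begin{aligned}
\mathcal M_B={}&\frac{a_s\omega^8\,(141-448v^2+546v^4-504v^6+384v^7-119v^8)}{92897280\,\pi^4}\\
&+\frac{a_s\kappa\omega^5(57-130v^2+137v^4-64v^5)}{23040\pi^2}+\frac{\mathcal G\omega^4(1-v^2)^2}{73728\pi^2}\\
&+\frac{\kappa m_0^2\omega^3(1+v^2-2v^3)}{2304\pi^2}+\frac{a_s\kappa^2\omega^2(39-48v+19v^2)}{36}+\frac{\kappa^2m_0^2}{16},
\end{aligned}\tag{14}
$$
$$\mathcal M_\Lambda=\frac{\omega_0^6}{36864\pi^4}+\frac{\kappa\omega_0^3}{96\pi^2}+\frac{\mathcal G\omega_0^2}{6144\pi^2}+\frac{\kappa^2}2,\tag{15}$$
$$
\begin{aligned}
\mathcal M_8={}&\frac{\omega_0^9}{1451520\pi^6}+\frac{\kappa\omega_0^6}{2880\pi^4}+\frac{\mathcal G\omega_0^5}{368640\pi^4}-\frac{\kappa m_0^2\omega_0^4}{2048\pi^4}\\
&+\frac{\kappa^2\omega_0^3}{12\pi^2}-\frac{7\kappa^2m_0^2\omega_0}{128\pi^2}+2\kappa^3.
\end{aligned}\tag{16}
$$

## 3 Numerical results and discussions

The hadron masses are $m_P=4.3382$, $m_{\eta_c}=2.9841$, $m_{J/\psi}=3.0969$ and $m_\Lambda=1.1157$ GeV. The condensates are those of Ref. [6]:
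$$\langle\bar qq\rangle=-(0.24\pm0.01\,{\rm GeV})^3,\quad m_0^2=0.8\pm0.1\,{\rm GeV}^2,\quad\mathcal G=0.012\pm0.004\,{\rm GeV}^4.$$
We take $a_s=0.12\pm0.03$, corresponding to the charm scale, and the nonrelativistic mass $m_c=1.50\pm0.15$ GeV.

The threshold is fixed by the measured mass. At leading order the pair carries the spin-averaged charmonium mass, 3.069 GeV, so $E_\ell=1.27$ GeV. A term $\omega_0^n$ in Eq. (16) has mean energy $n\omega_0/(n+1)$, and the weighted mean equals 1.27 GeV at $\omega_0=1.50$ GeV. We allow a variation of $\pm0.10$ GeV. At the central value,
$$\mathcal M_8=8.553\times10^{-8}\,{\rm GeV}^9,\qquad\mathcal M_\Lambda=8.385\times10^{-6}\,{\rm GeV}^6.$$
The same threshold gives $\lambda_\Lambda=0.0246\,{\rm GeV}^3$, close to the Borel sum-rule value $0.0249\,{\rm GeV}^3$ used in Ref. [6].

| | $\eta_c\Lambda$ | $J/\psi\Lambda$ |
|---|---|---|
| $q$ (GeV) | 0.640 | 0.461 |
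| $\omega$ (GeV) | 1.565 | 1.535 |
| $Z$ | 0.934 | 0.962 |
| $\Phi$ (GeV$^2$) | 0.1844 | 0.1279 |
| dimension 0 | 0.381 | 0.427 |
| dimension 3 | 2.193 | 2.392 |
| dimension 4 | 0.687 | 0.757 |
| dimension 5 | 1.602 | 1.518 |
| dimension 6 | 2.445 | 2.740 |
| dimension 8 | 0.664 | 0.664 |
| $\mathcal M_B$ | 7.97 | 8.50 |
| $\lvert h\rvert$ (GeV$^{1/2}$) | 0.281 | 0.295 |

*Table 1. Evaluation of Eq. (13). $\mathcal M_B$ and its terms are in units of $10^{-7}\,{\rm GeV}^8$.*

All terms in Table 1 have the same sign, and the highest dimension contributes 8%. The $\mathcal O(\alpha_s)$ gluon exchange, absent in Ref. [6], supplies almost two thirds of the amplitude.

We can test the method on two measured chromomagnetic matrix elements. At $\rho=0$, Eq. (9) and the same duality rule give $m_{D^*}-m_D=8c_D/3m_c$ and $m_{\Sigma_c^*}-m_{\Sigma_c}=2c_\Sigma/m_c$, where
$$
\begin{aligned}
c_D&=\frac{a_s\omega^5/40\pi^2+\kappa(a_s\omega^2+m_0^2/16)+\mathcal G\omega/192}{\omega^3/12\pi^2+\kappa},\\
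c_\Sigma&=\frac{a_s\omega^8/26880\pi^4+\kappa^2(a_s\omega^2+m_0^2/16)+\mathcal G\omega^4/9216\pi^2}{\omega^6/2880\pi^4+\kappa^2}.
\end{aligned}\tag{17}
$$
The spin-averaged masses fix $\omega=0.80$ and $1.27$ GeV. The splittings are then 96 and 80 MeV, against the measured 141 and 65 MeV.

For the $\eta_c\Lambda$ amplitude, the uncertainties are 16% from $a_s$, 8% from the condensates, 11% from $\omega_0$ and 10% from $m_c$. Varying $\omega$ between $\omega_0$ and $\sqrt{\omega_0^2+q^2}$ adds 16% (8% for $J/\psi\Lambda$). The sum in quadrature is 28%, comparable to the deviations in the two tests. We assign 30% to the amplitudes and obtain
$$
\begin{aligned}
\Gamma(\eta_c\Lambda)&=19^{+13}_{-10}\,I^2\ {\rm MeV},\\
\Gamma(J/\psi\Lambda)&=5.0^{+3.4}_{-2.5}\,I^2\ {\rm MeV},\\
R&=3.9\pm0.6.
\end{aligned}\tag{18}
$$
In the convention of Ref. [6], $|G_{P\eta_c\Lambda}|=(0.83\pm0.25)I$. The error of $R$ comes from the choice of $\omega$, since the other inputs nearly cancel.

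For $I=1$, the two channels alone give $24^{+17}_{-12}$ MeV, which exceeds the measured $7.0\pm1.8$ MeV. The central values require $I^2\le0.29$, and the most favorable ends of both error bars require $I^2\lesssim0.7$. The leading-order width therefore does not support a pentaquark whose pair has the wave function of a charmonium.

For a direct comparison with Ref. [6], we can instead normalize to its inputs, $\lambda_P=2.34\times10^{-3}\,{\rm GeV}^6$, $f_{\eta_c}=0.387$ GeV and $f_{J/\psi}=0.418$ GeV. Eq. (4) gives
$$\lambda_P^2=32\lambda_\ell^2\,\phi_P(0)^2=192\,\mathcal M_8\,\phi_P(0)^2,$$
where $\phi$ is the pair wave function, and $\phi_M(0)^2=f_M^2m_M/12$. If we also assume that one pentaquark saturates the completeness relation $\phi_M(0)=\sum_n\langle M|n\rangle\phi_n(0)$, then $I=\phi_M(0)/\phi_P(0)$. This gives $I^2=0.112$ and $0.135$, and
$$\Gamma(\eta_c\Lambda)=2.2^{+1.5}_{-1.1}\ {\rm MeV},\qquad\Gamma(J/\psi\Lambda)=0.67^{+0.46}_{-0.34}\ {\rm MeV},\qquad R=3.2.\tag{19}$$
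These widths fit within the LHCb total, but their errors do not cover the extra assumption. The overlap $I$ is thus the main uncertainty of the absolute widths.

Both normalizations favor $\eta_c\Lambda$. Their central values imply
$${\rm Br}(J/\psi\Lambda)\le\frac1{1+R}<0.25,$$
compared with 0.45 in Ref. [6]. The reason is that one gluon changes the color of an S-wave pair only by flipping its spin. This turns the spin weights $1:3$, which underlie the result of Ref. [4], into $3:1$.

The calculation has three limitations.

1. We have not calculated the spin-conserving two-gluon amplitude. For every condensate we keep, it is of higher order in $\alpha_s$, but it grows with the size of the pair. If its relative strength is $\xi$, the two amplitudes are proportional to $\sqrt3+\xi$ and $1+\sqrt3\xi$. The values $\xi=\pm0.2$ would multiply $R$ by 0.7 and 1.8, which is not included in Eq. (18). The squared amplitudes differ by $2(1-|\xi|^2)$, so $\eta_c\Lambda$ dominates whenever $|\xi|<1$.
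2. We assume that the state has the spin structure of the current. For a general spin-singlet probability $w$, the factors 3 and 1 in Eq. (7) become $4(1-w)$ and $4w$. We also neglect the $J/\psi\Lambda$ D wave.
3. The multipole expansion does not apply to $\bar D_s\Lambda_c$. Eq. (2) shows that its published width is undetermined, but we give no replacement for it and hence no total width.

## 4 Conclusion

We have shown that Borel flatness cannot fix the couplings of the $P_{cs}(4338)$ when a subtraction term $A+BT^2$ is fitted. For the hidden-charm channels, we have replaced that procedure by the connected sum rule (13), which includes the $\mathcal O(\alpha_s)$ gluon exchange and whose threshold is fixed by the measured mass.

At leading order, the compact state decays to $\eta_c\Lambda$ three to four times as often as to $J/\psi\Lambda$. Its observed narrow width requires a reduced overlap between its $c\bar c$ pair and the charmonia. Comparing $B^-\to\eta_c\Lambda\bar p$ with $B^-\to J/\psi\Lambda\bar p$ would test this prediction against the values $R\approx0.2$–$0.6$ of Refs. [2–4,6].

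## Appendix

**The quark line with one gluon.** With $D_\mu=\partial_\mu-ig_sA_\mu$ and $D(x)=1/4\pi^2x^2$, first-order perturbation theory gives
$$V_e^{\rm pert}=-\frac{g_s^2}2\int d^4w\,S(x-w)\,[S(w),\Sigma]\,S(w-y).$$
We use the star-triangle relation [14],
$$\int d^4w\,S(x-w)S(w)D(w-y)=-\frac{\hat r\hat b}{16\pi^4x^2b^2r^2},$$
which can be checked by applying $\hat\partial_x$. Since $S(w-y)=\hat\partial_yD(w-y)$, the first term of the commutator is
$$\frac{g_s^2}{16\pi^4x^2b^2r^2}\left[\frac{\hat r\hat b\Sigma\hat b}{b^2}+\frac{\hat r\hat b\Sigma\hat r}{r^2}-\Sigma\hat b\right].$$
The second has the same prefactor, with the bracket $\hat x\Sigma\hat x\hat r/x^2+\hat r\Sigma\hat x\hat r/r^2-\hat x\Sigma$. Because $[\hat x,\Sigma]=0$ and $r=x+b$, the two brackets add up to $\hat r\Sigma'+\Sigma\hat r$. This is the first term of $V_e$.

Its limits $x\to0$ and $b\to0$, with the long propagator replaced by $\kappa$, give the two $a_s$ terms of $V_o$. The remaining terms of Eq. (9) follow from
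$$\delta S=\frac{r^2}{16}\{S,\sigma_{\mu\nu}\}g_sG_{\mu\nu},\qquad\langle q\,g_sG^A_{\mu\nu}\bar q\rangle=\frac{\kappa m_0^2}{16}\sigma_{\mu\nu}t^A,$$
$$\langle g_s^2G^A_{\mu\nu}G^B_{\alpha\beta}\rangle=\frac{\pi^2\mathcal G}{24}\delta^{AB}(\delta_{\mu\alpha}\delta_{\nu\beta}-\delta_{\mu\beta}\delta_{\nu\alpha}).$$

**The two-point functions.** We insert these expressions and $S_o=\kappa(1-m_0^2r^2/16)$ into Eq. (11). Its bracket becomes
$$2s^2S\left(1-\frac{\theta\pi^2\mathcal Gr^4}{128}\right)+\kappa s^2\left(1-\frac{2+3\theta}{32}m_0^2r^2\right)+\kappa^2S\left(1-\frac{4+3\theta}{32}m_0^2r^2\right)+2\kappa^3,$$
where $\theta$ is the color factor for exchange between two lines. For $J_\Lambda$ we have $\theta=-\frac23$, which reproduces the known cancellation of the dimension-5 term.

For $\Psi^A$, the weights $\pm6$ become $\pm4$, so the prefactor 72 becomes 48. In the basis $|f\rangle=T_f^A\varepsilon$, summed over $A$, the elements of $T_i\cdot T_j$ are $-\frac89,\frac49,\frac19,-\frac59$ for $kk,ik,ii,ij$, where $k$ is the third quark. The trace and the chain give the same value,
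$$\theta=\frac{\frac19+\frac19-\frac89}{4}=\frac{\frac49+\frac49-\frac59}{-2}=-\frac16.$$
At $\rho=0$, the replacement $\tau^{-n}\to\omega_0^n/n!$ yields Eq. (16).

**The three-point function.** The angular average of $\hat\rho\Sigma\hat\rho$ is $-\rho^2\Sigma/3$. We define
$$N_r=1-\frac{4\rho^2}{3r^2},\quad N_b=1-\frac{4\rho^2}{3b^2},\quad X=1-\frac{4t_1^2\rho^2}{3r^2b^2},\quad W=2t+t_1(1+N_b).$$
The projected coefficients of $\Sigma$ in Eq. (12), labeled by dimension, are
$$
\begin{aligned}
\mathcal T_0&=\frac{a_sW}{8\pi^6t_1^2r^8b^2},\\
\mathcal T_3&=\frac{a_s\kappa}{8\pi^4}\left[\frac{1+N_r+N_b+X}{t_1^2r^4b^2}+\frac{4N_r}{t_1^2r^6}+\frac{2(N_r+X)}{r^6b^2}\right],\\
\mathcal T_6&=\frac{a_s\kappa^2}{2\pi^2}\left[\frac{2\tau}{t_1^2r^4}+\frac W{r^4b^2}+\frac W{t_1^2r^2b^2}\right],\\
\mathcal T_4&=\frac{\mathcal G\tau}{384\pi^4r^8},\qquad\mathcal T_5=\frac{\kappa m_0^2N_r}{32\pi^4r^6},\qquad\mathcal T_8=\frac{\kappa^2m_0^2\tau}{16\pi^2r^4}.
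\end{aligned}
$$

Inverse powers of $r$ are superpositions of $e^{-E(t_1+t)}$, and inverse powers of $b$ are superpositions of $e^{-Et}$, with $E\ge0$. Apart from the explicit factor $1/t_1^2$, the energy conjugate to $t_1$ therefore never exceeds the energy conjugate to $t$. The integral over the square then involves only complete moments in the first energy. These moments are the Taylor coefficients in $t_1$.

We may thus expand in $t_1$, drop the positive powers, and substitute
$$\frac{t^k}{t_1^j\,b^{2n}}\to\pi^2\frac{\omega^j}{j!}\,\frac{d^k}{d\omega^k}\int_q^\omega\frac{(E^2-q^2)^{n-2}\,dE}{4^{n-2}(n-2)!\,(n-1)!}.\tag{20}$$
The integrand, multiplied by $\pi^2$, is the spectral density of $\int d^3\rho\,e^{i\mathbf q\cdot\boldsymbol\rho}b^{-2n}$.

In $\mathcal T_{4,5,8}$ we set $t_1=0$. With $\epsilon=t_1/t$ and $\zeta=t^2/b^2$, the other terms expand as
$$
\begin{aligned}
\mathcal T_0&=\frac{a_st}{8\pi^6t_1^2b^{10}}\left[2+\frac{2-44\zeta}3\epsilon+\frac{208\zeta^2-40\zeta}3\epsilon^2+\cdots\right],\\
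\mathcal T_3&=\frac{a_s\kappa}{8\pi^4t_1^2b^6}\left[8\zeta+(16\zeta-56\zeta^2)\epsilon+\frac{24\zeta-424\zeta^2+784\zeta^3}3\epsilon^2+\cdots\right],\\
\mathcal T_6&=\frac{a_s\kappa^2t}{4\pi^2t_1^2b^4}\left[8+\frac{16-64\zeta}3\epsilon+\frac{176\zeta^2-80\zeta}3\epsilon^2+\cdots\right].
\end{aligned}
$$
Applying Eq. (20) gives Eq. (14). The same rule with $j=0$ and $q\to0$ gives Eq. (15), to which the terms of dimension 8 and 9 do not contribute.
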